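\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\hU}{\widehat{\mathfrak{U}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\MW}{\mathrm{MW}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spwf}{Spwf}
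\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rigidity of mixed log overconvergent $F$-isocrystals]
{An elementary proof of the rigidity of mixed log overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Yamada's rigidity theorem of Hain--Zucker
type, which classifies the mixed unipotent log overconvergent $F$-isocrystals on
a strictly semistable log scheme by their fibers at one point.
The proof needs no Hyodo--Kato comparison theorem, no weight spectral sequence,
no alterations, and no case of the Riemann hypothesis over finite fields.
Its only arithmetic input is the trace formula for affine curves.
The reduction to curves is made by an elementary lemma on power series.
\end{abstract}
\maketitle

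%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%

By a theorem of Hain and Zucker \cite{HZ}, a good unipotent variation of mixed
Hodge structures can be recovered from one fiber and the monodromy action on it.
Over a finite field, variations are replaced by $F$-isocrystals, and weights are
read from the eigenvalues of Frobenius.
Chiarellotto \cite{Ch} proved the analogous theorem for smooth varieties.
Yamada \cite[Theorems 0.1 and 6.13]{Ya} extended it to the coefficients of
Hyodo--Kato cohomology, and it is this result of \cite{Ya} that we reprove.

Let $k$ be a field with $q=p^h$ elements, $W$ its ring of Witt vectors,
$L=W[1/p]$, and $\sigma$ the Frobenius of $W$.
Write $k^0$ for the standard log point over $k$, and $W^\varnothing$ for
$\Spwf W$ with trivial log structure.

\begin{theorem}[Theorem \ref{thm: main}]
Let $Y$ be a connected strictly semistable log scheme over $k^0$, possibly with a
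horizontal divisor, and let $y$ be a $k$-rational point of its smooth locus.
Taking the fiber at $y$ gives an equivalence
\[
F\Isoc^\dagger(Y/W^\varnothing)^\mix\xrightarrow{\ \cong\ }
\Mod_L^\mix\bigl(\varphi,\hU(\Lie\pi_1^\unip(Y,y))\bigr).
\]
In particular, a unipotent log overconvergent $F$-isocrystal is mixed as soon as
its fiber at $y$ is mixed.
\end{theorem}

Let us recall the earlier proof.
It puts a weight filtration on the completed enveloping algebra $\hU$, starting
from the weights of $H^1_{\mathrm{rig}}(Y/W^\varnothing)$.
To find these weights, it passes to Hyodo--Kato cohomology, applies a comparison
theorem of Ertl and Yamada \cite{EY}, and then uses Gro\ss e-Kl\"onne's
finiteness theorem and weight spectral sequence \cite{GK2}.
The terms of the spectral sequence are controlled by the theory of weights in
rigid cohomology \cite{Ch}, which rests on de Jong's alterations and on Deligne's
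proof of the Riemann hypothesis.

The proof given here has three steps.
\begin{enumerate}
\item An affine curve has $O(q^r)$ points over $\bbF_{q^r}$.
By the trace formula, Frobenius has no eigenvalue of complex absolute value $<1$
on its $H^1$.
\item The same holds for a finite \'etale cover of $\bbA^m$.
An eigenform for such an eigenvalue has a formal primitive which satisfies a
Frobenius equation.
By (1) the primitive is overconvergent over every Teichm\"uller line through the
origin, and the equation then forces it to be overconvergent
(Lemma \ref{lem: lines}).
\item An extension of pure constant $F$-isocrystals splits if the subobject has
the larger weight.
The splitting is unique, so it can be constructed on small affinoids.
These are products of a disc with a lift of a smooth variety, where (2) applies.
The weight filtration is then obtained by sorting a composition series.
\end{enumerate}
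Step (2) replaces the theory of weights.
The uniqueness in step (3) replaces the global cohomology of $Y$, which appears
only in degree zero.

Several ideas are borrowed.
Obtaining a weight filtration from the splitting of extensions is Deligne's
method \cite[\S 3.4]{De}, and the estimate in (1) is classical.
Normalizing a primitive by Frobenius is the principle behind Coleman integration
\cite{Co}.
Finite \'etale maps to affine space are due to Kedlaya \cite{Ke}; we use the
version and the proof of Achinger \cite[Proposition 5.2.1]{Ac}.
The tannakian translation and the filtration by constant objects follow
\cite{Ch,CL,Ya}.
Other reductions to curves in $p$-adic cohomology are the Lefschetz theorems of
Lazda \cite{La} and Abe--Esnault \cite{AE}, which use arithmetic
$\mathscr{D}$-modules, and the cut-by-curves criteria of Shiho \cite{Sh2} and
Grubb--Kedlaya--Upton \cite{GKU}.
The closest to step (2) is \cite[Lemma 3.1]{GKU}, where extensions of convergent
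$F$-isocrystals are tested on curves under a condition on the slopes.
We use none of these four results.

The article is organized as follows.
Steps (1) and (2) are carried out in \S\ref{sec: MW}.
In \S\ref{sec: local} we describe log overconvergent isocrystals locally, and in
\S\ref{sec: tannakian} we set up the fundamental group.
Step (3) and the proof of the theorem are in \S\ref{sec: mixed}.
From \cite{Ya} we take only definitions.

%%%%%%%%%%%%%%%%%
\section{Monsky--Washnitzer cohomology in degree one}\label{sec: MW}
%%%%%%%%%%%%%%%%%

In this section we bound from below the Frobenius eigenvalues on the first
cohomology of a smooth affine scheme.

\begin{convention}
Fix an algebraic closure $\Lbar$ of $L$ and an embedding
$\iota\colon\Lbar\to\mathbb{C}$.
Eigenvalues are always taken after extending scalars to $\Lbar$.
We call $\alpha\in\Lbar$ \emph{small} if $0<|\iota(\alpha)|<1$.
Absolute values without $\iota$ are $p$-adic.
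The letter $K$ denotes a finite extension of $L$ in $\Lbar$.
\end{convention}

We use the following classical facts.
\begin{enumerate}
\item[(A)] Let $B$ be a weakly complete finitely generated $W$-algebra, and $J$
an ideal containing $p$ and nilpotent modulo $p$.
Then $(B,J)$ is a henselian pair \cite{Et}.
Thus finite \'etale $B/J$-algebras lift uniquely to $B$.
Moreover, given a ring map $C\to B$ and an \'etale $C$-algebra $C'$, every
$C$-homomorphism $C'\to B/J$ lifts uniquely to $B$.
\item[(B)] Let $X$ be smooth and affine over $k$.
Let $A$ be a flat weakly complete finitely generated lift of $X$, and $\phi$ a
$W$-linear lift of the $q$-th power map.
The de Rham cohomology $H^i_\MW(X)$ of $A_L$, with the action of $\phi$, does not
depend on these choices \cite{MW,vdP}.
\item[(C)] If $X$ in (B) has pure dimension one, then $H^0_\MW(X)$ and
$H^1_\MW(X)$ have finite dimension, $\phi$ is bijective on them, and
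\[
q^{-r}\,\#X(\bbF_{q^r})
=\Tr(\phi^{-r}\mid H^0_\MW(X))-\Tr(\phi^{-r}\mid H^1_\MW(X))
\]
for all $r\geq1$ \cite{Mo1,Mo2,vdP}.
\end{enumerate}
We also use that coherent sheaves on dagger affinoids are acyclic \cite{GK1}.

\begin{lemma}\label{lem: H0}
Let $B$ be a smooth dagger affinoid $K$-algebra, $\phi$ a $K$-algebra
endomorphism of $B$, and $\alpha\in K$ small.
Then $\phi-\alpha$ is bijective on $H^0=\{c\in B\mid dc=0\}$.
\end{lemma}

\begin{proof}
The algebra $H^0$ is a product of finite extensions of $K$, one for each
connected component, so it has only finitely many endomorphisms.
Two distinct powers of $\phi$ therefore agree on it, and every eigenvalue is zero
or a root of unity.
\end{proof}

\begin{lemma}\label{lem: curve}
If $X$ is a smooth affine curve over $k$, not necessarily connected, then $\phi$
has no small eigenvalue on $H^1_\MW(X)$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2,\ldots$ be the images under $\iota$ of the eigenvalues.
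Since $X$ is finite over $\bbA^1_k$, we have $\#X(\bbF_{q^r})=O(q^r)$.
The eigenvalues on $H^0_\MW(X)$ are roots of unity, so by (C) the sums
$\sum_j\gamma_j^{-r}$ are bounded.
Their generating function $\sum_j t/(\gamma_j-t)$ is thus holomorphic on the open
complex unit disc, and it has a pole at every $\gamma_j$.
\end{proof}

For a power series $g=\sum c_Ix^I$ in $x=(x_1,\ldots,x_m)$ and $\rho>1$, put
$|g|_\rho=\sup_I|c_I|\rho^{|I|}\in[0,\infty]$.
For a vector or a matrix, take the maximum over the entries.
Thus $g$ is overconvergent if and only if $|g|_\rho<\infty$ for some $\rho>1$.
Write $x^q=(x_1^q,\ldots,x_m^q)$, and let $\Sigma_r\subset\Lbar^m$ be the set of
$m$-tuples of $(q^r-1)$-th roots of unity.
The next lemma is the key to the proof.

\begin{lemma}\label{lem: lines}
Let $v\in K[[x]]^l$ satisfy
\begin{equation}\label{eq: Mahler}
v(x^q)=M(x)v(x)+w(x),
\end{equation}
where the matrix $M$ and the vector $w$ are overconvergent.
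Suppose that the one-variable series $v(\zeta t)$ is overconvergent for every
$r\geq1$ and every $\zeta\in\Sigma_r$.
Then $v$ is overconvergent.
\end{lemma}

\begin{proof}
Choose $\lambda>1$ with $|M|_\lambda$ and $|w|_\lambda$ finite, and then $N\geq1$
with $\lambda^{(q-1)N}>|M|_\lambda$.
Subtracting a polynomial vector from $v$ keeps $|w|_\lambda$ finite, so we may
assume that $v$ has no terms of degree $<N$.

Fix $r$ and put $\|g\|_\rho=\max_{\zeta\in\Sigma_r}|g(\zeta t)|_\rho$, so that
$\|g\|_\rho\leq|g|_\rho$.
As $\zeta\mapsto\zeta^q$ permutes $\Sigma_r$, the equation \eqref{eq: Mahler}
gives
\[
\|v\|_{\rho^q}\leq\max\{|M|_\lambda\|v\|_\rho,\ |w|_\lambda\}
\qquad(1<\rho\leq\lambda).
\]
By hypothesis $\|v\|_\rho$ is finite for some $\rho>1$.
Applying the inequality repeatedly, we see that $\|v\|_\lambda$ is finite.
Since $v$ vanishes to order $N$,
\[
\lambda^{(q-1)N}\|v\|_\lambda\leq\|v\|_{\lambda^q}
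\leq\max\{|M|_\lambda\|v\|_\lambda,\ |w|_\lambda\}.
\]
By the choice of $N$, this forces $\|v\|_\lambda\leq|w|_\lambda$, a bound which
does not depend on $r$.

Let $c_Ix^I$ be a term of $v$, and let $g$ be the homogeneous part of $v$ of
degree $|I|$.
If $q^r-1>|I|$, then
$c_I=(q^r-1)^{-m}\sum_{\zeta\in\Sigma_r}\zeta^{-I}g(\zeta)$.
Hence $|c_I|\lambda^{|I|}\leq|w|_\lambda$ for all $I$.
\end{proof}

\begin{proposition}\label{prop: MW}
If $X$ is affine and \'etale over $\bbA^m_k$, then $\phi$ has no small eigenvalue
on $H^1_\MW(X)$.
\end{proposition}

\begin{proof}
We first make $X$ finite \'etale over $\bbA^m_k$.
Extend the \'etale coordinates to a finite map
$(x_1,\ldots,x_l)\colon X\to\bbA^l_k$.
If $l>m$, the $x_j$ satisfy a nonzero polynomial relation.
Replace $x_j$ by $x_j-x_l^{e^j}$ for $j<l$, where $e$ is a large multiple of $p$.
This leaves $dx_j$ unchanged and makes the relation monic in $x_l$ up to a
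scalar.
So $x_l$ can be dropped, and we repeat until $l=m$.

A finite extension of $k$ replaces the eigenvalues by powers of them.
We may thus assume that the fiber over the origin consists of $n$ rational
points.
By (A), $X$ lifts to a finite \'etale algebra $A$ over $R=W[x]^\dagger$, and we
may take $\phi$ with $\phi(x)=x^q$.
Let $\alpha\in K$ be small, and let $\omega$ be a closed $1$-form over $A_K$ with
\[
(\phi-\alpha)\omega=df,\qquad f\in A_K.
\]
We have to show that $\omega$ is exact.

Expansion at the $n$ points over the origin gives
$A_K\subset A\otimes_RK[[x]]=K[[x]]^n$.
Here $\phi$ acts by $x\mapsto x^q$ on each component and $\Tr=\Tr_{A/R}$ is the
sum of the components, so the two commute.
By the formal Poincar\'e lemma $\omega$ has a primitive $F\in K[[x]]^n$.
Since $\alpha\neq1$, we can adjust its constant terms so that
\[
dF=\omega,\qquad(\phi-\alpha)F=f.
\]
Let $a_1,\ldots,a_l$ generate the $R$-module $A$, and put
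$v_j=\Tr(a_jF)\in K[[x]]$.
As $A$ is projective and the trace form is perfect, the map $A\to R^l$,
$a\mapsto(\Tr(a_ja))_j$, has an $R$-linear left inverse.
So $F=\sum_jv_jb_j$ for some $b_j\in A$, and it is enough to prove that $v=(v_j)$
is overconvergent.
Writing $\phi(a_j)=\sum_ic_{ji}a_i$ with $c_{ji}\in R$, we get
\[
v_j(x^q)=\Tr\bigl(\phi(a_j)(\alpha F+f)\bigr)
=\alpha\sum_ic_{ji}v_i+\Tr(\phi(a_j)f),
\]
which has the form \eqref{eq: Mahler}.

It remains to check the hypothesis of Lemma \ref{lem: lines} for
$\zeta\in\Sigma_r$.
Put $f_r=(\phi^r-\alpha^r)F=\sum_{i<r}\alpha^{r-1-i}\phi^i(f)\in A_K$.
Let $W'=W(\bbF_{q^r})$ and $K'=KW'$.
Let $A'=A\otimes_RW'[t]^\dagger$, $\omega'$ and $f'_r$ be obtained by the
substitution $x=\zeta t$.
Then $A'$ lifts a smooth affine curve over $\bbF_{q^r}$.
Since $\zeta^{q^r}=\zeta$, the maps $\phi^r$ and $t\mapsto t^{q^r}$ define a lift
$\phi'$ of its Frobenius, and $(\phi'-\alpha^r)\omega'=df'_r$.
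By Lemma \ref{lem: curve}, $\omega'=dF'$ for some $F'\in A'\otimes_{W'}K'$.
By Lemma \ref{lem: H0}, we may choose $F'$ with $(\phi'-\alpha^r)F'=f'_r$.
Now $F'-F(\zeta t)\in K'[[t]]^n$ is a constant vector killed by $1-\alpha^r$, so
it is zero.
Therefore $v_j(\zeta t)=\Tr(a_jF')$ is overconvergent.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Log overconvergent isocrystals on tubes}\label{sec: local}
%%%%%%%%%%%%%%%%%

In this section we describe sections of isocrystals in local coordinates, and we
carry Proposition \ref{prop: MW} over to the logarithmic setting.

Let $Y$ be a strictly semistable log scheme over $k^0$.
Thus, Zariski locally, $Y$ is strict and smooth over
$\Spec k[x_1,\ldots,x_b]/(x_1\cdots x_a)$, where $1\leq a\leq b$ and the log
structure is generated by $x_1,\ldots,x_b$.
The horizontal divisor is cut out by $x_{a+1}\cdots x_b$.

We recall the definitions of \cite[\S2.4]{Ya}; for weak formal schemes and their
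generic fibers see \cite[\S1]{EY}.
An object of the log overconvergent site of $Y$ over $W^\varnothing$ is a fine
log scheme $Z$ over $Y$, together with a homeomorphic exact closed immersion into
a weak formal log scheme $\cZ$ over $W^\varnothing$.
Coverings are the strict cartesian families which give admissible coverings of
the generic fiber $\cZ_{\mathbb Q}$.
A \emph{log overconvergent isocrystal} is a module $\sE$ over the structure sheaf
$\sO$ which induces vector bundles on all $\cZ_{\mathbb Q}$, compatibly with
pull-back.
An \emph{$F$-isocrystal} carries in addition an isomorphism
$\Phi\colon\sigma^*\sE\to\sE$, where $\sigma^*$ is the pull-back by the absolute
Frobenius.
For $U\subset Y$ open, put $H^0(U,\sE)=\Hom(\sO|_U,\sE|_U)$.
This is a Zariski sheaf in $U$.

\begin{definition}
A \emph{chart} of $Y$ is an open subset of the form
$U=\Spec P/(p,x_1\cdots x_a)$, where $P$ is an \'etale
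$W[x_1,\ldots,x_m]$-algebra, $1\leq a\leq b\leq m$, and the log structure is
generated by $x_1,\ldots,x_b$.
\end{definition}

\'Etale algebras lift along surjections of rings, so connected charts form a
basis of the topology of $Y$.
Fix a chart $U$.
Let $\cZ$ be the weak completion of $\Spwf P^\dagger$ along $U$, with log
structure generated by $x_1,\ldots,x_b$.
Its generic fiber is the tube
$T=\{|x_1\cdots x_a|<1\}\subset\Spm P^\dagger_L$, which is admissibly covered by
the smooth dagger affinoids
\[
T_{i,N}=\{|x_i|^N\leq|p|\}\qquad(1\leq i\leq a,\ N\geq1).
\]
The divisor $D_i=\{x_i=0\}\subset T_{i,N}$ is the generic fiber of a weakly
complete lift of $U_i=\Spec P/(p,x_i)$, and $U_i$ is \'etale over $\bbA^{m-1}_k$.
By (A), $P^\dagger$ has a unique $\sigma$-semilinear Frobenius lift $\sigma$ with
$\sigma(x_j)=x_j^p$.
It acts on $\cZ$ and preserves every $T_{i,N}$ and $D_i$.
Put $\phi=\sigma^h$, which is $L$-linear.

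The next two lemmas are standard; we include their proofs.
Let $\Delta_N$ denote the dagger disc $\{|t|^N\leq|p|\}$.

\begin{lemma}\label{lem: fibration}
There is an isomorphism $T_{i,N}\cong D_i\times\Delta_N$ which identifies $D_i$
with the zero section.
\end{lemma}

\begin{proof}
Let $C=W[x,\xi]/(p\xi-x_i^N)$.
Regard $P'=(P/x_i)[t]$ as an \'etale $W[x]$-algebra by $x_i\mapsto t$.
The two spaces are the generic fibers of the weak completions of the \'etale
$C$-algebras $P\otimes_{W[x]}C$ and $P'\otimes_{W[x]}C$.
These algebras agree modulo $J=(p,x_i)$.
By (A), this identification lifts uniquely in both directions to the weak
completions.
By uniqueness, the lifts are mutually inverse and are the identity modulo
$(x_i,\xi)$.
\end{proof}

\begin{lemma}\label{lem: sections}
For a log overconvergent isocrystal $\sE$, the bundle $\sE_T$ induced on $T$ has
a natural integrable connection $\nabla$ with log poles along $x_1\cdots x_b=0$.
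The space $H^0(U,\sE)$ is the space of its horizontal sections on $T$.
\end{lemma}

\begin{proof}
Every object of the site of $U$ is covered by affine $p$-adic objects
$Z'\hookrightarrow\cZ'$.
Let $J$ be the ideal of $Z'$.
By (A), a morphism from such an object to $U\hookrightarrow\cZ$ amounts to a
choice of lifts of $x_1,\ldots,x_b$ to the log structure of $\cZ'$, and of
$x_{b+1},\ldots,x_m$ to its structure sheaf.
Such lifts exist locally.
Two choices differ by factors $1+t_j$ for $j\leq b$ and by summands $t_j$ for
$j>b$, with arbitrary $t_j\in J$.
Hence $\cZ$ covers the final sheaf, and the generic fiber of its self-product is
the product of $T$ with the open unit polydisc in $t_1,\ldots,t_m$
(cf.\ \cite[Proposition 1.38]{EY}).

It follows that $H^0(U,\sE)$ consists of the sections $e$ of $\sE_T$ with
$\epsilon(p_2^*e)=p_1^*e$, where $\epsilon\colon p_2^*\sE_T\cong p_1^*\sE_T$ is
the transition isomorphism on the self-product.
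The part of $\epsilon$ of first order in $t$ defines $\nabla$.
As usual (\cite[\S6]{Ka}, \cite[\S3.2]{Sh1}), the cocycle condition gives
integrability and Taylor's formula
\[
\epsilon(p_2^*e)=\exp\Bigl(\sum_{j\leq b}\log(1+t_j)\nabla_{x_j\partial_j}
+\sum_{j>b}t_j\nabla_{\partial_j}\Bigr)e
\]
as power series in $t$, where $\partial_j=\partial/\partial x_j$.
Thus $\epsilon(p_2^*e)=p_1^*e$ if and only if $\nabla e=0$.
\end{proof}

By functoriality, a Frobenius structure $\Phi$ induces a $\sigma$-semilinear
endomorphism $\varphi$ of the log de Rham complex of $\sE_T$ over any
$\sigma$-stable open subset of $T$.
On $H^0(U,\sE)$ it is the map $e\mapsto\Phi\circ\sigma^*e$.
We write $H^\bullet_{\log}$ for log de Rham cohomology.

\begin{proposition}\label{prop: log}
The map $\phi$ has no small eigenvalue on $H^1_{\log}(T_{i,N})$.
\end{proposition}

\begin{proof}
Let $\alpha\in K$ be small, and let $\omega$ be a closed log $1$-form over $K$
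with $(\phi-\alpha)\omega=df$.
For $j\leq b$, let $c_j$ be the residue of $\omega$ along $x_j=0$.
This is a function on the smooth affinoid $T_{i,N}\cap\{x_j=0\}$, and $dc_j=0$
because $\omega$ is closed.
Since $\phi(d\log x_j)=q\,d\log x_j$ and $df$ has no residue, we have
$(\phi-\alpha/q)c_j=0$.
As $\alpha/q$ is small, Lemma \ref{lem: H0} gives $c_j=0$.
So $\omega$ has no poles.

By Proposition \ref{prop: MW} for $U_i$, the restriction $\omega|_{D_i}$ is
exact.
On $T_{i,N}\cong D_i\times\Delta_N$, let $g$ be the coefficient of $dt$ in
$\omega$.
The termwise integral $\int_0^tg\,dt$ is again overconvergent.
The form $\omega-d\int_0^tg\,dt$ is closed and has no $dt$-term, so it is the
pull-back of $\omega|_{D_i}$.
Hence $\omega$ is exact.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{The unipotent fundamental group}\label{sec: tannakian}
%%%%%%%%%%%%%%%%%

In this section we translate unipotent $F$-isocrystals into modules.
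Weights play no role here.

Let $\cU=\Isoc^\dagger(Y/W^\varnothing)^\unip$ be the category of $\sO$-modules
which are iterated extensions of $\sO$.
They are isocrystals by the five lemma.
Let $F\cU$ be the category of $F$-isocrystals $(\sE,\Phi)$ with $\sE\in\cU$.

The \emph{smooth locus} $Y^{\mathrm{sm}}$ consists of the smooth points of $Y$
outside the horizontal divisor.
Let $z$ be a point of $Y^{\mathrm{sm}}$ with values in a finite extension $k_z$
of $k$, and put $L_z=W(k_z)[1/p]$.
With the induced log structure, $z$ is the log point $k_z^0$.
It is a chart over $k_z$ with a single coordinate $s$, and its tube is the open
unit disc $\Delta$ over $L_z$.
The fiber of $\sE\in\cU$ at $z$, denoted $H^0_{\mathrm{HK}}(z,\sE_z)$ in
\cite{Ya}, is
\[
\eta_z(\sE)=\Gamma(\Delta,\sE_\Delta[u])^{\nabla=0},
\]
where $u$ is a variable with $du=-d\log s$.
The Frobenius lift $s\mapsto s^p$, $u\mapsto pu$ gives a $\sigma$-semilinear map
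$\sigma^*\colon\eta_z(\sE)\to\eta_z(\sigma^*\sE)$.
For $(\sE,\Phi)\in F\cU$, we equip the fiber with
$\varphi=\eta_z(\Phi)\circ\sigma^*$.

\begin{lemma}\label{lem: fiber}
We have $\eta_z(\sO)=L_z$.
The functor $\eta_z$ preserves short exact sequences and tensor products, and
$\sigma^*\colon\eta_z(\sE)\to\eta_z(\sigma^*\sE)$ is bijective.
\end{lemma}

\begin{proof}
Let $B$ be the ring of functions on $\Delta_N\subset\Delta$, so that
$B[u]=L_z[u]\oplus sB[u]$.
The derivation $s\partial_s$ is $-\partial_u$ on the first summand.
It is bijective on $sB$, hence on the second summand.
So it is surjective on $B[u]$ with kernel $L_z$.
By induction on the rank and the snake lemma, $\nabla_{s\partial_s}$ is
surjective on $\Gamma(\Delta_N,\sE_\Delta)[u]$ for all $\sE\in\cU$, and its
kernel is exact in $\sE$.

A morphism between exact functors on $\cU$ is bijective if it is so for $\sO$.
Apply this first to the restriction maps between these kernels as $N$ varies;
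thus each kernel equals $\eta_z(\sE)$.
Then apply it to $\eta_z(\sE)\otimes\eta_z(\sE')\to\eta_z(\sE\otimes\sE')$ and to
$\sigma^*$.
\end{proof}

From now on, $Y$ is connected and $y\in Y^{\mathrm{sm}}(k)$.

\begin{proposition}\label{prop: tannakian}
The category $\cU$ is neutral tannakian over $L$, with fiber functor $\eta_y$.
\end{proposition}

\begin{proof}
We first show that $H^0(Y,\sO)=L$.
Let $U$ be a connected chart.
The connected components of $D_i$ correspond to those of the smooth scheme $U_i$.
By Lemma \ref{lem: fibration}, the tube of each component of $U_i$ is therefore
connected.
These tubes cover $T$ admissibly, and two of them meet whenever the components
meet.
So $T$ is connected, and $H^0(U,\sO)$ is a field by Lemma \ref{lem: sections}.
In particular, a section over $U$ is zero if it vanishes on a nonempty open
subset, or if $y\in U$ and its fiber at $y$ vanishes.
As $Y$ is connected, the $L$-algebra map $H^0(Y,\sO)\to\eta_y(\sO)=L$ is
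injective, hence bijective.

Next we show that the kernel and cokernel of a morphism $f\colon\sE\to\sE'$ of
$\cU$, taken in $\sO$-modules, lie in $\cU$.
This is a formal argument which goes back to Ringel \cite{Ri}.
Suppose first that $\sE=\sO$ and $f\neq0$.
Filter $\sE'$ with quotients $\sO$, and let $\sE'_j$ be the first step containing
the image.
Then $\sO\to\sE'_j/\sE'_{j-1}=\sO$ is a nonzero scalar.
So $f$ is injective, and its cokernel is an extension of $\sE'/\sE'_j$ by
$\sE'_{j-1}$.
In general, choose $\sO\subset\sE$ with quotient in $\cU$, and apply induction on
the rank to $\bar f\colon\sE/\sO\to\sE'/f(\sO)$.
The maps $f$ and $\bar f$ have the same cokernel.
Their kernels agree if $f(\sO)\neq0$; otherwise $\ker f$ is an extension of
$\ker\bar f$ by $\sO$.

Thus $\cU$ is abelian.
It is closed under tensor products and duals, because these operations are exact
on vector bundles.
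By Lemma \ref{lem: fiber}, $\eta_y$ is an exact tensor functor.
It sends an object of rank $r$ to a space of dimension $r$, so it is faithful.
\end{proof}

By tannakian duality \cite[Theorem 2.11]{DM}, $\eta_y$ identifies $\cU$ with the
category of finite-dimensional representations of an affine group scheme
$G=\pi_1^\unip(Y,y)$ over $L$.
Every nonzero representation has a nonzero fixed vector, so $G=\varprojlim G_i$
with $G_i$ unipotent algebraic groups.
Let $\hU=\hU(\Lie G)$ be the projective limit of the enveloping algebras of the
$\Lie G_i$, each completed at its augmentation ideal.
It carries the projective limit topology.

In characteristic zero, representations of a unipotent algebraic group are the
same as nilpotent representations of its Lie algebra
\cite[IV, \S2, Corollary 4.5]{DG}.
Hence $\eta_y$ gives an equivalence
\begin{equation}\label{eq: U}
\cU\xrightarrow{\ \cong\ }\Mod_L^\fin(\hU)
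\end{equation}
with the category of finite-dimensional discrete continuous $\hU$-modules.
By Lemma \ref{lem: fiber}, the tensor functor $\sigma^*$ commutes with $\eta_y$
up to the twist by $\sigma$.
It therefore induces a continuous $\sigma^{-1}$-semilinear endomorphism
$\sigma_*$ of $\hU$, characterized by
\begin{equation}\label{eq: sigma}
g\cdot\sigma^*(e)=\sigma^*(\sigma_*(g)\cdot e)
\qquad(g\in\hU,\ e\in\eta_y(\sE),\ \sE\in\cU).
\end{equation}

\begin{definition}\label{def: Mod}
An object of $\Mod_L^\fin(\varphi,\hU)$ is a module $M\in\Mod_L^\fin(\hU)$ with a
$\sigma$-semilinear bijection $\varphi$ such that
$g\cdot\varphi(e)=\varphi(\sigma_*(g)\cdot e)$ for all $g\in\hU$ and $e\in M$.
\end{definition}

\begin{remark}
This is the category of \cite[\S5]{Ya}.
It is also shown there that $\sigma_*$ is bijective, so that the relation can be
written with $\sigma_*^{-1}$, and that the topology of $\hU$ is defined by the
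augmentation ideal.
These facts give other descriptions of the same category, and we do not use them.
\end{remark}

\begin{proposition}\label{prop: FU}
The functor $\eta_y$ gives an equivalence $F\cU\cong\Mod_L^\fin(\varphi,\hU)$.
\end{proposition}

\begin{proof}
By \eqref{eq: U}, the isomorphisms $\Phi\colon\sigma^*\sE\to\sE$ correspond to
the $\hU$-linear bijections $\eta_y(\sigma^*\sE)\to\eta_y(\sE)$.
Compose these with the bijection $\sigma^*$ of Lemma \ref{lem: fiber}.
By \eqref{eq: sigma}, we obtain exactly the maps $\varphi$ of
Definition \ref{def: Mod}.
Since $\eta_y$ is faithful, a morphism commutes with $\Phi$ if and only if its
fiber commutes with $\varphi$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Weight filtrations}\label{sec: mixed}
%%%%%%%%%%%%%%%%%

In this section we split the extensions whose weights are in the wrong order, and
we deduce the theorem.

By a \emph{$\varphi$-module} we mean a finite-dimensional $L$-vector space $V$
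with a $\sigma$-semilinear bijection $\varphi$.
It defines a \emph{constant} object $V\otimes\sO$ of $F\cU$.
A \emph{Weil number of weight $n\in\mathbb{Z}$} is an algebraic number all of
whose complex conjugates have absolute value $q^{n/2}$.

\begin{definition}[{\cite[\S6]{Ya}}]
\begin{enumerate}
\item A $\varphi$-module is \emph{mixed} if the eigenvalues of $\varphi^h$ are
Weil numbers, and \emph{pure of weight $n$} if they all have weight $n$.
The objects of $\Mod_L^\fin(\varphi,\hU)$ which are mixed as $\varphi$-modules
form the full subcategory $\Mod_L^\mix(\varphi,\hU)$.
\item An object of $F\cU$ is \emph{pure of weight $n$} if each of its fibers
$\eta_z$ is pure of weight $n$ relative to $k_z$.
It is \emph{mixed} if it has a finite increasing filtration $W_\bullet$ in $F\cU$
whose $n$-th graded piece is pure of weight $n$ for all $n$.
The mixed objects form the full subcategory
$F\Isoc^\dagger(Y/W^\varnothing)^\mix$.
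\end{enumerate}
\end{definition}

\begin{proposition}\label{prop: split}
Let $V$ and $V'$ be pure $\varphi$-modules of weights $n>n'$.
Then every exact sequence
\[
0\to V\otimes\sO\to\sE\to V'\otimes\sO\to0
\]
in $F\cU$ splits.
\end{proposition}

\begin{proof}
Tensor with the dual of $V'$, and pull back along the map
$L\to V'\otimes V'^\vee$ given by the identity of $V'$.
This reduces us to the case $V'=L$ and $n>0$.
A splitting is then a $\varphi$-fixed lift of $1$ to $H^0(Y,\sE)$.

Fix a chart $U$, and let $S\subset T$ be a $\sigma$-stable affinoid open subset.
We have an exact sequence, compatible with $\varphi$,
\[
0\to V\otimes H^0_{\log}(S)\to H^0_{\log}(S,\sE_T)\to H^0_{\log}(S)
\xrightarrow{\delta}V\otimes H^1_{\log}(S).
\]
Triangularize $\varphi^h$ on $V\otimes\Lbar$.
Then $\varphi^h-1$ acts on $V\otimes H^j_{\log}(S)\otimes\Lbar$ by a triangular
matrix with diagonal entries $\beta(\phi-\beta^{-1})$, where $\beta$ runs through
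the eigenvalues on $V$.
Each $\beta^{-1}$ is small because $n>0$.
By Lemma \ref{lem: H0}, $\varphi^h-1$ is thus bijective on
$V\otimes H^0_{\log}(S)$.
So $1$ has at most one horizontal $\varphi^h$-fixed lift on $S$, and it has one
if $\delta(1)=0$.
Such a lift $e$ is fixed by $\varphi$, since $\varphi(e)$ is another.

If $S=T_{i,N}$, then $\varphi^h-1$ is injective on $V\otimes H^1_{\log}(S)$ by
Proposition \ref{prop: log}.
It kills $\delta(1)$, so $\delta(1)=0$ and the lift exists.
By uniqueness, these lifts agree on the $\sigma$-stable affinoids
$T_{i,N}\cap T_{i',N'}$, and they glue over $T$.
By Lemma \ref{lem: sections}, there is exactly one $\varphi$-fixed lift of $1$ to
$H^0(U,\sE)$.
This holds for every chart, and charts form a basis of the topology, so the lifts
glue over $Y$.
\end{proof}

\begin{theorem}\label{thm: main}
Let $Y$ be a connected strictly semistable log scheme over $k^0$, and let
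$y\in Y^{\mathrm{sm}}(k)$.
An object of $F\cU$ is mixed if and only if its fiber at $y$ is mixed, and
$\eta_y$ gives an equivalence
\[
F\Isoc^\dagger(Y/W^\varnothing)^\mix\xrightarrow{\ \cong\ }
\Mod_L^\mix\bigl(\varphi,\hU(\Lie\pi_1^\unip(Y,y))\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop: FU}, it suffices to prove the first assertion.
A mixed object has a mixed fiber because $\eta_y$ is exact.

Conversely, let $(\sE,\Phi)\in F\cU$ be nonzero with $\eta_y(\sE)$ mixed.
The subspace $H^0(Y,\sE)\subset\eta_y(\sE)$ is nonzero and $\varphi$-stable.
Let $V$ be a minimal nonzero $\varphi$-stable subspace of it.
Let $Q$ be the minimal polynomial over $\mathbb{Q}$ of an eigenvalue of
$\varphi^h$ on $V$.
The kernel of $Q(\varphi^h)$ on $V$ is nonzero and $\varphi$-stable, so it is all
of $V$.
Hence $V$ is pure.
The evaluation map $V\otimes\sO\to\sE$ is a morphism in $F\cU$.
It is injective because its fiber is, and its cokernel again has a mixed fiber.
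By induction on the rank, we obtain a filtration in $F\cU$
\[
0=\sE_0\subset\sE_1\subset\cdots\subset\sE_r=\sE,\qquad
\sE_j/\sE_{j-1}\cong V_j\otimes\sO,
\]
where $V_j$ is pure of some weight $n_j$.

If $n_j>n_{j+1}$, then $\sE_{j+1}/\sE_{j-1}$ is the direct sum of its two graded
pieces by Proposition \ref{prop: split}.
We may then change $\sE_j$ so as to exchange them.
This lowers the number of inversions of the sequence $(n_j)$, so after finitely
many exchanges we have $n_1\leq\cdots\leq n_r$.
Let $W_n\sE$ be the largest $\sE_j$ with $n_j\leq n$, or zero if there is none.
Then $W_n\sE/W_{n-1}\sE$ is an iterated extension of the $V_j\otimes\sO$ with
$n_j=n$.
By Lemma \ref{lem: fiber}, its fiber at any $z$ is an iterated extension of the
corresponding $V_j\otimes_LL_z$, which are pure of weight $n$ relative to $k_z$.
Thus $(\sE,\Phi)$ is mixed.
\end{proof}

\end{document}
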